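\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title[Universality for additive Fano manifolds]{A universality theorem for Fano compactifications of the vector group}
\author{Claude}
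\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every system of polynomial equations, with or without parameters, is equivalent to the question of whether a certain Fano manifold is an equivariant compactification of the vector group. We also settle the extension of the Arzhantsev--Romaskevich criterion to torus actions of complexity one: normalized additive structures are governed by linear inequalities, whereas the existence of an arbitrary additive structure is again a universal problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All fields in this article have characteristic zero.

Hirzebruch's problem on compactifications of the affine space \cite{Hir54} has an equivariant version, introduced by Hassett and Tschinkel in \cite{HT99}. A normal projective variety $X$ of dimension $n$ over a field $k$ is called \emph{additive} if the vector group $\Ga^n$ acts on $X$, over $k$, with a dense orbit. Such an action is an \emph{additive structure}. These varieties matter in arithmetic because of the theorem of Chambert-Loir and Tschinkel \cite{CLT02}: Manin's conjecture holds for smooth varieties that are additive over a number field.

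One would therefore like to recognize additive varieties, especially among Fano manifolds. This was done for threefolds of Picard number one in \cite{HT99}, for all complex Fano threefolds by Huang and Montero \cite{HM}, for index at least $n-2$ by Fu and Montero \cite{FM19}, and for flag varieties by Arzhantsev \cite{Arz11}. Quintic del Pezzo varieties over non-closed fields are studied in \cite{DKM}. See \cite{AZ22} for a survey. The model for a criterion valid in all dimensions is the following result of \cite{AR17}.

\begin{thm}[Arzhantsev \& Romaskevich]\label{theo:AR}
For a complex projective toric variety $X$ the following are equivalent: $X$ is additive; $X$ has an additive structure normalized by the torus; a very ample polytope of $X$ is inscribed in a rectangle.
\end{thm}

The last condition is a system of linear inequalities. Huang and Montero ask in \cite[\S 9]{HM} for classification results in higher dimension, and whether Theorem \ref{theo:AR} extends to varieties with a torus action of complexity one. Our main result says that, once the dimension is allowed to grow, the recognition problem for Fano manifolds contains every problem about solutions of polynomial equations.

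\begin{mainthm*}
Let $S$ be an affine scheme of finite type over a field and let $Z\to S$ be a morphism of finite type. There is a smooth projective family of Fano manifolds $\mathcal{X}\to S$ such that, for every field $k$ and every point $s\in S(k)$,
\[
\mathcal{X}_s \text{ is additive over } k \iff Z_s(k)\neq\emptyset .
\]
Every $\mathcal{X}_s$ is a projective bundle over one and the same toric manifold, and contains an affine space as an open orbit of a unipotent group.
\end{mainthm*}

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}
\item Every constructible subset of a complex affine variety is the locus of additive members of a smooth family of Fano manifolds. In particular, additivity is neither an open nor a closed condition.
\item For every number field $K$ there is a Fano manifold over $\Q$ which is additive exactly over the fields containing a copy of $K$.
\item There is a Fano manifold over $\Q$ which is additive over $\mathbf{R}$ and over every $\Q_p$, but not over $\Q$.
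\item An algorithm recognizing additive Fano manifolds over $\Q$ would solve Hilbert's tenth problem over $\Q$. Recognizing additivity over $\C$ is NP-hard for Fano manifolds given by equations in the Cox coordinates of a toric manifold.
\end{enumerate}
\end{cor}

The same method answers the question on complexity one. The notions of \emph{inscribed} and \emph{twisted} chart used below are given by explicit inequalities (Definition \ref{def:charts}). A twisted chart can only exist if, at some smooth fixed point, one weight of the torus is a combination of the other weights with non-negative integer coefficients.

\begin{thm}\label{theo:criterion}
Let $X$ be a normal complex projective variety with an effective action of a torus $\mathbf{T}$ of dimension $\dim X-1$.
\begin{enumerate}
\item $X$ has an additive structure normalized by $\mathbf{T}$ if and only if it has an inscribed chart.
\item A unipotent group acts on $X$ with a dense orbit if and only if $X$ has an inscribed chart or a twisted chart. These two cases exclude each other.
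\end{enumerate}
Thus a variety without twisted charts is additive if and only if it has an inscribed chart.
\end{thm}

In the twisted case the analogy with toric varieties breaks down.

\begin{thm}\label{theo:complexity}\leavevmode
\begin{enumerate}
\item There is an additive complex Fano manifold with a torus action of complexity one which has no normalized additive structure.
\item For every scheme $Z$ of finite type over $\Q$ there is a projective $\Q$-variety $X$, with a complexity one action of a split torus, which is additive over a field $k$ if and only if $Z(k)\neq\emptyset$. One can take $X$ to be smooth, or to be a log terminal Fano variety.
\end{enumerate}
\end{thm}

These are universality theorems in the tradition of Mn\"ev \cite{Mne88}, Sturmfels \cite{Stu87} and Vakil \cite{Vak06}. The nearest earlier result of this kind is Jelisiejew's \cite{Jel20} on Hilbert schemes of points, which are related to additive structures on $\PP^n$ by the Hassett--Tschinkel correspondence. It concerns the singularities of a parameter space, whereas we are concerned with existence. Root subgroups in complexity one were described by Liendo \cite{Lie10} and by Arzhantsev, Hausen, Herppich and Liebend\"orfer \cite{AHHL14}. The vector fields in the proof of Theorem \ref{theo:criterion} are special cases of theirs.

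\subsection*{Methods and outline of the article}
In \S\ref{section:degrees} additive structures are translated into commuting polynomial vector fields subject to degree bounds. In \S\ref{section:quadrics} we rewrite an arbitrary system of equations as a problem about spans of quadratic forms. The Main Theorem is proved in \S\ref{section:Fano}. The idea is that two boundary divisors force the vector fields $\partial_x$ and $\partial_y+q(x)\partial_w$ to appear, where $q$ is a quadratic form. These do not commute, and they can be corrected by means of further coordinates precisely when $q$ lies in a suitable span. The variety is made Fano by enlarging the lower floors of a tower of projective bundles, as in the examples of Fano manifolds of high degree in \cite[Chapter 5]{Deb01}. Complexity one is treated in \S\ref{section:complexity} and Appendix \ref{appendix}. Some remaining questions are collected in \S\ref{section:open}.

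\section*{Notation}
We write $\langle\,\cdot\,\rangle$ for the linear span and $\partial_u$ for $\partial/\partial u$. Polynomial vector fields are regarded as derivations. An \emph{affine function} is a polynomial of degree at most one. A letter without indices stands for the whole group of variables bearing that letter.

\section{Additive structures and degree functions}\label{section:degrees}

Let $X$ be a normal projective variety over $k$ containing $U=\A^n$ as an open subset. The boundary $X\setminus U$ is a union of prime divisors $D_i$, whose classes generate the class group. Each of them gives a \emph{degree function} $d_i=-\ord_{D_i}$ on $k[U]$.

\begin{defn}
A vector field $\xi$ on $U$ is \emph{admissible} if $d_i(\xi f)\le d_i(f)$ for all $f\in k[U]$ and all $i$.
\end{defn}

Admissible fields form a Lie algebra. A degree function $d$ is \emph{monomial} in coordinates $u_1,\dots,u_n$ if it is the weighted degree with weights $d(u_j)$. In that case the condition imposed by $d$ is simply
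\[
d(\xi u_j)\le d(u_j)\qquad (1\le j\le n).
\]
A field is \emph{triangular} with respect to ordered coordinates if each $\xi u_j$ depends only on $u_1,\dots,u_{j-1}$.

\begin{lemma}\label{lemma:extend}
Finitely many admissible fields, triangular with respect to the same coordinates, generate the Lie algebra of a unipotent group which acts on $X$ and preserves $U$. Conversely, the fields of a unipotent group acting on $X$ and preserving $U$ are admissible and locally nilpotent.
\end{lemma}

\begin{proof}
Triangular fields generate a unipotent group of automorphisms of $U$. Choose an ample divisor $H=\sum a_iD_i$. By admissibility the group preserves the spaces $H^0(X,mH)=\{f\in k[U] : d_i(f)\le ma_i \text{ for all } i\}$, so it acts on $X$. Conversely, a connected group preserving $U$ preserves each $D_i$, hence each $d_i$.
\end{proof}

The next lemma lets us work in a single chart.

\begin{lemma}\label{lemma:conjugate}
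Suppose that $U$ is an orbit of a unipotent group $G_0\subseteq\Aut(X)$. If $X$ is additive over $k$, then it has an additive structure over $k$ whose open orbit is $U$.
\end{lemma}

\begin{proof}
The group $\Aut^0(X)$ is linear, and its maximal unipotent $k$-subgroups are conjugate over $k$ by \cite[\S 8]{BT65}. We may thus assume that $G_0$ and $\Ga^n$ lie in one unipotent group $G$. The open orbit of $G$ is affine, and orbits of unipotent groups in affine varieties are closed. Hence the three groups have the same open orbit.
\end{proof}

We will need to add coordinates without affecting the problem.

\begin{lemma}\label{lemma:slice}
Let $(t,u)$ be coordinates on $U$. Suppose that $k[t]$ consists of the polynomials of degree $\le 0$ for certain of the $d_i$, and that $X$ has an additive structure with open orbit $U$. Then $k[u]$ carries commuting locally nilpotent fields whose values at the origin are the $\partial_{u_j}$, and which are obtained from admissible fields by setting $t=0$.
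\end{lemma}

\begin{proof}
The group $\Ga^n$ preserves $k[t]$ and is transitive on $\Spec k[t]$. Being commutative, the stabilizer of $t=0$ acts trivially on $k[t]$. It acts simply transitively on the fibre $\{t=0\}$, and we take its Lie algebra.
\end{proof}

In our applications the $t$'s belong to all the coordinate systems in which the degree functions are monomial. Setting $t=0$ then preserves the degree bounds. We will also use the following observation.
\begin{equation}\label{eq:nilp}
\parbox{0.85\textwidth}{If $\xi$ is a locally nilpotent derivation of $R[u]$ preserving $R$, and $\xi u\in\lambda u+R$ with $\lambda\in k$, then $\lambda=0$.}
\end{equation}

\section{Linear systems of quadrics}\label{section:quadrics}

\begin{propo}\label{prop:quadrics}
Let $Z\to S=\Spec A$ be as in the Main Theorem. There are integers $r,\ell$ and $g\ge 2r$, subsets $J_1,\dots,J_r$ of $\{1,\dots,\ell\}$, and for each $b\le r$ a finite list of quadratic forms $q_{bj}\in A[x_1,\dots,x_g]$, with the following properties at every point $s\in S(k)$.
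\begin{enumerate}
\item For each $b$ the forms $q_{bj}$ are a basis of a $k$-vector space $Q_b$ containing $Q_1$, and $Q_1=\langle x_1^2,\dots,x_g^2\rangle$.
\item $Z_s(k)\neq\emptyset$ if and only if there are quadratic forms $p_1,\dots,p_\ell\in k[x]$ with
\begin{equation}\label{eq:span}
Q_b\subseteq\langle p_\alpha : \alpha\in J_b\rangle\qquad(1\le b\le r).
\end{equation}
\end{enumerate}
\end{propo}

\begin{proof}
Replacing $Z$ by the disjoint union of the members of a finite affine cover, we may assume that $Z$ is affine. After introducing new unknowns, $Z$ is defined in unknowns $\tau_i$ by linear equations $\sum c_i\tau_i=c_0$ over $A$ and by equations $\tau_i\tau_j=\tau_l$ with $i,j,l$ distinct.

We first produce conditions of the shape \eqref{eq:span} on unknown vectors in a space $M$ with a given basis. To \emph{fix} a subspace $K\subseteq M$, given with a basis, is to introduce $\dim K$ new unknown vectors and to require that their span contain $K$. They are then an arbitrary basis of $K$.

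For each $i$ let $L_i=k^2$ be a direct summand of $M$. Fix $L_i$, and call $p_i$ the first of the two new vectors. Thus $p_i$ is an arbitrary non-zero vector of $L_i$. Put $L=\bigoplus L_i$. Given a linear map $\pi:L\to M'$ and a non-zero vector $m\in M'$, we can impose
\begin{equation}\label{eq:test}
m\in\langle\pi(p_1),\pi(p_2),\dots\rangle .
\end{equation}
Indeed, add $M'$ to $M$ as a direct summand, fix $K=\{u-\pi(u) : u\in L\}$, and require that $m$ lie in the span of the $p_i$ and of the new basis of $K$. We use \eqref{eq:test} in three ways. Here $e_0,e_1,\dots$ is a basis of $M'$, and $\pi$ vanishes on the summands which are not mentioned.
\begin{itemize}
\item For each $i$, let $\pi(1,\tau)=e_0$ on $L_i$ and $m=e_0$. This says that $p_i$ is a non-zero multiple of some $(1,\tau_i)$.
\item Let $\pi(1,\tau)=e_i+c_i\tau e_0$ on every $L_i$, and $m=c_0e_0+\sum_{i\ge1} e_i$. This says that $\sum c_i\tau_i=c_0$.
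\item Let $\pi(1,\tau)$ be $e_0-\tau e_1$ on $L_i$, $e_1-\tau e_2$ on $L_j$ and $e_3+\tau e_2$ on $L_l$, and let $m=e_0+e_3$. This says that $\tau_i\tau_j=\tau_l$.
\end{itemize}
We obtain conditions $M_b\subseteq\langle p_\alpha:\alpha\in J'_b\rangle$, numbered by $2\le b\le r$, which can be satisfied if and only if $Z_s(k)\ne\emptyset$. The bases of the $M_b$ have coefficients in $A$ and are independent at every point.

Choose $g\ge\max(2r,1+\dim M)$ and identify the basis of $M$ with $x_1x_2,x_1x_3,\dots$. Let $J_1$ consist of $g$ new indices, and put $Q_b=M_b\oplus Q_1$ and $J_b=J_b'\cup J_1$ for $b\ge2$. A solution in $M$, together with the $x_i^2$, solves \eqref{eq:span}. Conversely, \eqref{eq:span} for $b=1$ forces $p_\alpha\in Q_1$ for $\alpha\in J_1$. A linear projection onto $M$ which kills $Q_1$ then turns a solution of \eqref{eq:span} into a solution in $M$.
\end{proof}

\section{Additive Fano manifolds}\label{section:Fano}

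We keep the data of Proposition \ref{prop:quadrics}. The construction below makes sense over $S$. We describe its fibre $X$ at a point $s\in S(k)$.

\subsection{The construction}\label{section:construction}
Consider variables $x_i$ $(i\le g)$, $v_\alpha$ $(\alpha\le\ell)$, $y_{bj}$ (one for each form $q_{bj}$) and $w_b$ $(b\le r)$, and put
\[
w_b'=w_b-\sum_j q_{bj}(x)\,y_{bj}.
\]
We give them the following weights, where $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement is true or false.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
 & x_i & v_\alpha & y_{bj} & w_b & w_b'\\ \hline
\delta & 1&1&0&2&2\\
\varepsilon &0&0&1&1&1\\ \hline
\nu &1&1&2&2&4\\
\nu' &2&2&0&4&2\\
\varepsilon_c\ (c\le r) &0&0&{[b=c]}&{[b=c]}&{[b=c]}\\
\eta_\beta\ (\beta\le\ell) &0&{[\alpha=\beta]}&{[\beta\in J_b]}&{[\beta\in J_b]}&{[\beta\in J_b]}\\ \hline
\kappa &2&3&2&6&6
\end{array}
\]
Let $\Theta$ be the set formed by $\nu$, $\nu'$, the $\varepsilon_c$ and the $\eta_\beta$, and let $\Delta=\Theta\cup\{\delta,\varepsilon\}$. The row $\kappa$ will arise from a blow-up. For a large integer $N$ we add two kinds of auxiliary variables:
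\begin{itemize}
\item $t_{\theta1},\dots,t_{\theta N}$ for each $\theta\in\Theta$, of weight $1$ for $\theta$ and $0$ for the rest of $\Delta$;
\item $z_1,\dots,z_N$, of weight $1$ for $\delta$, $0$ for $\varepsilon$ and $5$ for every $\theta\in\Theta$.
\end{itemize}

Take Cox coordinates $\sigma_d$ of class $D_d$ for $d\in\Delta$, where the $D_d$ are a basis of $\Z^\Delta$. For each $u$ among $t,z,x,v,y,w,w'$ take a coordinate $\tilde u$ of class $\sum_{d\in\Delta} d(u)D_d$. They define a tower of split projective bundles
\[
Y_2\longrightarrow Y_1\longrightarrow Y_0=\prod_{\theta\in\Theta}\PP^N .
\]
The factors of $Y_0$ have coordinates $(\sigma_\theta:\tilde t_\theta)$, the fibres of $Y_1$ have coordinates $(\sigma_\delta:\tilde x:\tilde v:\tilde z)$, and those of $Y_2$ have coordinates $(\sigma_\varepsilon:\tilde y:\tilde w:\tilde w')$. The variable $u$ is the rational function $\tilde u/\prod_d\sigma_d^{d(u)}$. The relation between $w_b$ and $w'_b$ becomes the homogeneous equation
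\[
F_b=\sigma_\nu^2\,\tilde w_b-\sigma_{\nu'}^2\,\tilde w_b'-\sum_jq_{bj}(\tilde x)\,\tilde y_{bj}=0 .
\]

Let $Y_1'$ be the blow-up of $Y_1$ along $\{\sigma_\nu=\sigma_{\nu'}=\tilde x=0\}$, a toric submanifold of codimension $g+2$. Let $E=\{e=0\}$ be the exceptional divisor and $Y_2'=Y_2\times_{Y_1}Y_1'$. We define
\[
X=\{F_1/e^2=\dots=F_r/e^2=0\}\subseteq Y_2' .
\]
Since $Q_b$ contains all the $x_i^2$, each $F_b/e^2$ is a non-zero linear form on every fibre of $Y_2'\to Y_1'$. These $r$ forms involve disjoint sets of fibre coordinates. Hence $X$ is a projective bundle over the toric manifold $Y_1'$. For the same reason the whole family is a projective bundle over $Y_1'\times S$.

\subsection{The anticanonical divisor}

\begin{lemma}\label{lemma:Fano}
For $N$ large, independently of $s$, the manifold $X$ is Fano.
\end{lemma}

\begin{proof}
On $Y_2$ consider the classes
\[
h_\theta=D_\theta\ \ (\theta\in\Theta),\qquad h=\sum_\theta h_\theta,\qquad h_\delta=D_\delta+5h,\qquad h_\varepsilon=D_\varepsilon+2h_\delta+4h .
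\]
The class of a fibre coordinate of $Y_1$ is $h_\delta$ minus a non-negative combination of the $h_\theta$. The class of a fibre coordinate of $Y_2$ is $h_\varepsilon$ minus a non-negative combination of $h_\delta$ and the $h_\theta$. So the classes $h_\theta,h_\delta,h_\varepsilon$ are globally generated, and any combination of all of them with positive coefficients is ample.

The class $-K_{Y_2}$ is the sum of the classes of the coordinates. Each $\tilde z_i$ has class $h_\delta$ and each $\tilde t_{\theta i}$ has class $h_\theta$. Therefore
\[
H:=-K_{Y_2}-\sum_b[F_b]=a\,h_\varepsilon+(N+a_\delta)h_\delta+\sum_\theta(N+a_\theta)h_\theta,
\]
where $a,a_\delta,a_\theta$ do not depend on $N$, and $a>0$ is the number of fibre coordinates of $Y_2$ minus $r$. By adjunction, $-K_X$ is the restriction of
\[
H-cE=\bigl(H-c(h+h_\delta)\bigr)+c\,(h+h_\delta-E),\qquad c=g+1-2r\ge1 .
\]
For $N$ large the first summand is pulled back from an ample class on $Y_2$. The second is globally generated and relatively ample for $Y_2'\to Y_2$. The sum is ample.
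\end{proof}

\subsection{The boundary}

The open set $U\subseteq X$ lying over $\{\prod\sigma_d\neq0\}$ is the affine space with coordinates $t,z,x,v,y,w$.

\begin{lemma}\label{lemma:boundary}
The degree functions of $(X,U)$ are given by the rows of the table. The function $\nu'$ is monomial in $t,z,x,v,y,w'$, and all the others are monomial in $t,z,x,v,y,w$. All their weights are non-negative.
\end{lemma}

\begin{proof}
As $X$ is a projective bundle over $Y_1'$, its boundary divisors are the traces of $E$ and of the strict transforms of the divisors $\{\sigma_d=0\}$. Where $\sigma_{\nu'}/e\neq0$ we can eliminate $\tilde w'$. This identifies an open subset of $X$ with an open subset of the toric bundle over $Y_1'$ with fibre coordinates $(\sigma_\varepsilon:\tilde y:\tilde w)$. Every boundary divisor except the one indexed by $\nu'$ meets this subset and is toric there, so its degree function is monomial. For $\nu'$ we eliminate $\tilde w$ where $\sigma_\nu/e\neq0$. The weights are read from $u=\tilde u/\prod\sigma_d^{d(u)}$. Along $E$ we get $\nu(u)+\nu'(u)-\ord_E\tilde u$, which is the row $\kappa$.
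\end{proof}

From now on partial derivatives refer to the coordinates $t,z,x,v,y,w$.

\begin{lemma}\label{lemma:fields}
The following fields are admissible:
\begin{gather}
\partial_t,\quad\partial_z,\quad\partial_{x_i},\quad\partial_{v_\alpha},\quad \partial_{y_{bj}}+q_{bj}(x)\partial_{w_b},\quad\partial_{w_b};\label{eq:basic}\\
x_i\partial_{v_\alpha},\qquad y_{bj}\partial_{w_b},\qquad v_\alpha\partial_{w_b}\ \ (\alpha\in J_b).\label{eq:extra}
\end{gather}
In particular, $U$ is an orbit of a unipotent subgroup of $\Aut(X)$.
\end{lemma}

\begin{proof}
Every row $d\neq\nu'$ satisfies $d(x_i)\le d(v_\alpha)$, $2d(x_i)\le d(w_b)$, $d(y_{bj})\le d(w_b)$, and $d(v_\alpha)\le d(w_b)$ for $\alpha\in J_b$. This is all that these rows require. For $\nu'$ we have $\nu'(x_i)=\nu'(v_\alpha)$, and it remains to apply the fields to $w_b'$. The field $\partial_{y_{bj}}+q_{bj}\partial_{w_b}$ kills it. The polynomials $\partial_{x_i}w_b'$, $y_{bj}$ and $v_\alpha$ have $\nu'$-degree at most $2=\nu'(w_b')$. The last assertion follows from Lemma \ref{lemma:extend}, since the fields \eqref{eq:basic} are triangular and span the tangent space at every point.
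\end{proof}

\subsection{Additive structures}

\begin{propo}\label{prop:iff}
The manifold $X$ is additive over $k$ if and only if \eqref{eq:span} has a solution over $k$.
\end{propo}

\begin{proof}
Suppose that $q_{bj}=\sum_\alpha\lambda_{bj\alpha}p_\alpha$, with $\lambda_{bj\alpha}=0$ for $\alpha\notin J_b$. Replace $v,w$ by
\[
\hat v_\alpha=v_\alpha-p_\alpha(x),\qquad \hat w_b=w_b+\sum_{j,\alpha}\lambda_{bj\alpha}\,y_{bj}\hat v_\alpha .
\]
The coordinate fields of the new system are $\partial_t$, $\partial_z$, $\partial_w$ and
\begin{gather*}
\partial_{x_i}+\sum_\alpha(\partial_{x_i}p_\alpha)\,\partial_{v_\alpha},\qquad
\partial_{v_\alpha}-\sum_{b,j}\lambda_{bj\alpha}y_{bj}\,\partial_{w_b},\\
\partial_{y_{bj}}+\Bigl(q_{bj}-\sum_\alpha\lambda_{bj\alpha}v_\alpha\Bigr)\partial_{w_b}.
\end{gather*}
They are linear combinations of \eqref{eq:basic} and \eqref{eq:extra}. By Lemma \ref{lemma:extend}, the translations in the new coordinates extend to $X$.

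Conversely, suppose that $X$ is additive. The ring $k[t]$ consists of the polynomials of degree $\le0$ for $\delta$ and $\varepsilon$, so Lemmas \ref{lemma:conjugate} and \ref{lemma:slice} apply. They give commuting locally nilpotent fields on $k[z,x,v,y,w]$ which satisfy the degree bounds. Let $\xi$ be one of them. We determine its effect on $x,v,y,w$. The variables $z$ do not occur there, since $\nu(z_i)=5$.

By $\delta$ and $\varepsilon$, the polynomials $\xi x_i$ and $\xi v_\alpha$ are affine functions of $(x,v)$, and $\xi y_{bj}$ is an affine function of $y$. By the $\eta_\beta$ and \eqref{eq:nilp}, $\xi x_i$ and $\xi v_\alpha$ depend only on $x$. By $\nu$, the polynomial $\xi w_b$ is the sum of a linear form in $(y,w)$ and a polynomial of degree at most two in $(x,v)$. It does not involve $w$, by the $\varepsilon_c$ and \eqref{eq:nilp}. It involves $v_\beta$ only if $\beta\in J_b$, by $\eta_\beta$. Finally, $\nu'$ says that
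\begin{equation}\label{eq:wprime}
\xi w_b'=\xi w_b-\sum_jq_{bj}\,\xi y_{bj}-\sum_jy_{bj}\,\xi q_{bj}
\end{equation}
has degree at most one in $(x,v)$.

Let $\xi^\circ$ be the linear part of $\xi$ on the variables $x$ and $y$. The terms of \eqref{eq:wprime} which are quadratic in $x$ and linear in $y$ give
\[
\sum_jy_{bj}\,\xi^\circ q_{bj}=-\sum_jq_{bj}\,\xi^\circ y_{bj}.
\]
For $b=1$ we see that $\xi^\circ$ preserves $\langle x_1^2,\dots,x_g^2\rangle$. It is therefore diagonal on $x$, and, being nilpotent, zero on $x$. Since the $q_{bj}$ are independent for each $b$, it is then zero on $y$ too. Looking at the remaining quadratic terms of \eqref{eq:wprime}, we conclude:
\begin{itemize}
\item $\xi x_i$ and $\xi y_{bj}$ are constants, and $\xi v_\alpha$ is an affine function of $x$;
\item $\xi w_b-\sum_j(\xi y_{bj})\,q_{bj}$ is an affine function of $x$, $y$ and the $v_\alpha$ with $\alpha\in J_b$.
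\end{itemize}

Let $\xi_i$ be the field with value $\partial_{x_i}$ at the origin. From $[\xi_i,\xi_l]v_\alpha=0$ we get quadratic forms $p_\alpha\in k[x]$ such that the linear part of $\xi_iv_\alpha$ is $\partial_{x_i}p_\alpha$ for all $i$. Now fix $b,j$ and let $\zeta$ be the field with value $\partial_{y_{bj}}$ at the origin. We have $\xi_i\zeta v_\alpha=\zeta\xi_iv_\alpha=0$ for all $i$, so $\zeta v_\alpha$ is constant. Since $\xi_iw_b$ is an affine function of $(x,y,v)$, it follows that $\xi_i\zeta w_b=\zeta\xi_iw_b$ is constant. Write
\[
\zeta w_b=q_{bj}-\sum_{\alpha\in J_b}\lambda_\alpha v_\alpha+(\text{an affine function of }x,y).
\]
The linear part of $\xi_i\zeta w_b$ is $\partial_{x_i}(q_{bj}-\sum\lambda_\alpha p_\alpha)$, and it vanishes for every $i$. Hence $q_{bj}=\sum_{\alpha\in J_b}\lambda_\alpha p_\alpha$, which is \eqref{eq:span}.
\end{proof}

Propositions \ref{prop:quadrics} and \ref{prop:iff}, with Lemmas \ref{lemma:Fano} and \ref{lemma:fields}, prove the Main Theorem.

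\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), let $Z$ be a disjoint union of locally closed subsets covering the given set. For the rest take $S=\Spec\Q$. In (2) let $Z=\Spec K$. In (3) let $Z$ be defined by $(\tau^2-13)(\tau^2-17)(\tau^2-221)$, which has a root in every completion of $\Q$ but not in $\Q$. For (4), the equations of $X$ are written down explicitly from the linear equations and products in the proof of Proposition \ref{prop:quadrics}, and their size, including $N$, is polynomial in the size of that system. Solvability of such systems over $\C$ is NP-hard, since they can express Boolean satisfiability.
\end{proof}

\section{Additive actions in complexity one}\label{section:complexity}

\subsection{The criterion}

Let $X$ and $\mathbf{T}$ be as in Theorem \ref{theo:criterion}, with $\dim X=n$. A \emph{chart} is a $\mathbf{T}$-stable open subset $U\cong\A^n$ together with coordinates $x_1,\dots,x_n$ which are eigenfunctions of $\mathbf{T}$. The relations between their weights are generated by a primitive vector $m\in\Z^n$, and the field of invariants is $\C(f)$ with $f=x^m$. The chart is \emph{resonant} if, up to the sign of $m$ and the order of the coordinates, $f=x_n/\mu$ for a monomial $\mu$ of degree at least two in $x_1,\dots,x_{n-1}$.

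\begin{defn}\label{def:charts}
Let $U$ be a chart with boundary divisors $D_i$.
\begin{enumerate}
\item $U$ is \emph{inscribed} if $d_i(x_j)\ge0$ for all $i,j$, and $d_i(x_j)\ge\ord_{D_i}(f-c)$ whenever $m_j\ne0$ and $c\in\C^*$.
\item Let $U$ be resonant. A variable $x_j$ dividing $\mu$ is \emph{pinned at} $c\in\C$ if $d_i(x_j)<\ord_{D_i}(f-c)$ for some $i$. The chart is \emph{twisted} if all the $d_i(x_j)$ and $d_i(x_n-c\mu)$ are non-negative, no variable is pinned at two values, and two of the variables are pinned at different values.
\end{enumerate}
\end{defn}

For each $i$ there is at most one $c$ with $\ord_{D_i}(f-c)>0$. So these are finitely many inequalities on the combinatorial data of the invariant divisors. In the toric case, the inequalities $d_i(x_j)\ge0$ say that the polytope is inscribed in a rectangle.

\begin{proof}[Proof of Theorem \ref{theo:criterion}]
\emph{Step 1: from charts to actions.} The $d_i$ are $\mathbf{T}$-invariant, and every rational eigenfunction is a Laurent monomial times an element of $\C(f)$. So the admissibility of a homogeneous field can be tested on the coordinates and on the functions $f-c$. As $\partial_{x_j}f=m_jf/x_j$, all the $\partial_{x_j}$ are admissible if and only if the chart is inscribed. In that case the translations give a normalized additive structure. Conversely, if $\mathbf{T}$ normalizes an additive structure, then it fixes a point of the open orbit (see Step 2) and acts linearly on that orbit. This yields an inscribed chart and proves (1).

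In a resonant chart, let $x_j$ divide $\mu$ and put
\[
\xi_j^\gamma=\partial_{x_j}+\gamma\,(\partial_{x_j}\mu)\,\partial_{x_n}\qquad(\gamma\in\C).
\]
Then $\xi_j^\gamma f$ is a non-zero multiple of $(f-\gamma)/x_j$. Testing on $x_1,\dots,x_{n-1}$ and the $f-c$, we find that $\xi_j^\gamma$ is admissible if and only if $d_i(x_j)\ge0$ for all $i$ and $x_j$ is pinned at no value other than $\gamma$. Likewise $\partial_{x_n}$ is admissible if all the $d_i(x_n-c\mu)$ are non-negative. By Lemma \ref{lemma:extend}, a twisted chart is an orbit of a unipotent group normalized by $\mathbf{T}$.

\emph{Step 2: from actions to charts.} Suppose that a unipotent group has a dense orbit. Let $B\supseteq\mathbf{T}$ be a Borel subgroup of $\Aut^0(X)$. Its unipotent radical $G$ has an open orbit $U$, which is $\mathbf{T}$-stable. The stabilizer in $\mathbf{T}G$ of a point of $U$ surjects onto $\mathbf{T}$, so it contains a conjugate of $\mathbf{T}$. Thus $\mathbf{T}$ fixes a point $o\in U$. Join $\Lie G_o$ to $\Lie G$ by a chain of $\mathbf{T}$-stable subalgebras, each of codimension one in the next. Products of exponentials of complementary eigenvectors then make $U$ a chart with origin $o$.

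Every non-zero polynomial has non-negative degrees. Otherwise the $G$-module $\{d_i<0\}$ would contain a non-zero invariant, that is, a constant. If $\pm m\ge0$, we may assume that $f$ is a polynomial, and then $U$ is inscribed.

Assume that $m$ has entries of both signs. Choose eigenvectors $\xi_j\in\Lie G$ with value $\partial_{x_j}$ at $o$. Any other term $x^b\partial_{x_l}$ of $\xi_j$ has $b=e_l-e_j+am\ge0$, with $a\in\Z\setminus\{0\}$ and $b\ne0$. This forces the negative part of $am$ to be $e_l$, and its positive part to involve $e_j$ and to have degree at least two. If $U$ is not resonant, we get $\xi_j=\partial_{x_j}$ for all $j$, and $U$ is inscribed. If $U$ is resonant, we get $\xi_j=\xi_j^{\gamma_j}$ whenever $x_j$ divides $\mu$. So no variable is pinned at two values. Either $U$ is twisted, or all pinned variables are pinned at the same $c$. In the latter case $U$ becomes inscribed when $x_n$ is replaced by $x_n-c\mu$.

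\emph{Step 3: the two cases are exclusive.} Let $U$ be twisted, and suppose that $X$ has a normalized additive structure $V\cong\Ga^n$. Let $B$ be a Borel subgroup containing $\mathbf{T}$ and the unipotent group of Step 1. The open orbit of its unipotent radical is $U$. If $\mathbf{T}$ is a maximal torus, a conjugate of $V$ under the normalizer of $\mathbf{T}$ lies in $B$. If not, $\mathbf{T}$ lies in a torus of dimension $n$ of $B$. Step 2 for that torus gives coordinates on $U$ with independent weights, for which the $\xi_j$ are the coordinate fields. In both cases we may assume that the open orbit of $V$ is $U$. By Step 2, $\Lie V$ then contains fields $\xi_j^{\gamma_j}$ and $\xi_l^{\gamma_l}$ with $j\ne l$ and $\gamma_j\neq\gamma_l$. Their bracket $(\gamma_l-\gamma_j)(\partial_{x_j}\partial_{x_l}\mu)\,\partial_{x_n}$ is non-zero, a contradiction.
\end{proof}

\subsection{A Fano manifold without normalized structures}

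\begin{proof}[Proof of Theorem \ref{theo:complexity}\,(1)]
In \S\ref{section:construction} take single variables $x,v,y,w$, with $w'=w-x^2y$ and $\Theta=\{\nu,\nu'\}$, and change the row $\nu'$ to $(1,1,0,2,1)$. Let $X_0\subseteq Y_2$ be the hypersurface
\[
\sigma_\nu^2\tilde w-\sigma_{\nu'}\tilde w'-\tilde x^2\tilde y=0 .
\]
It is normal, with singular locus $\Lambda=\{\sigma_\nu=\sigma_{\nu'}=\tilde x=\tilde w'=0\}$. The equation is a quadratic form in these four variables, and the hypersurface it defines in $\PP^3\times\A^2$ is smooth. So the blow-up $X$ of $X_0$ along $\Lambda$ is smooth, and its exceptional divisor $E'$ has discrepancy one. In the notation of Lemma \ref{lemma:Fano} we have $a=3$ and
\[
-K_X=(H-h-h_\delta-h_\varepsilon)+(h+h_\delta+h_\varepsilon-E').
\]
As in that lemma, this class is ample for $N$ large.

As in Lemma \ref{lemma:boundary}, the degree functions of $X_0$ are $\delta,\varepsilon,\nu,\nu'$. The fields \eqref{eq:basic} and \eqref{eq:extra} remain admissible, since $xy$, $y$ and $v$ have degree at most one for the new $\nu'$. The first half of the proof of Proposition \ref{prop:iff}, with $p=x^2$, shows that $X_0$ is additive. The torus which scales the coordinates of $U$ and fixes $f=w/(x^2y)$ acts on $X_0$ with complexity one. All these actions preserve $\Lambda$ and lift to $X$. The chart $U$ is an orbit of the group generated by the homogeneous fields \eqref{eq:basic}. The divisor $D_\nu$ pins $x$ at $0$, and $D_{\nu'}$ pins $y$ at $1$. Hence $U$ is twisted, and we conclude by Theorem \ref{theo:criterion}.
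\end{proof}

\subsection{Universality}

A \emph{pattern} is a collection of subsets $I_a,J_a\subseteq\{1,\dots,\ell\}$ for $1\le a\le r$, where $r\ge2$. A \emph{solution} over $k$ consists of vectors $P_a,R_a\in k^\ell$, supported on $I_a$ and $J_a$ respectively, such that
\begin{equation}\label{eq:pattern}
\sum_\alpha P_{a\alpha}R_{b\alpha}=[a=b]\qquad(1\le a,b\le r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:complexity}\,(2)]
By Lemma \ref{lemma:staudt} there is a pattern which has a solution over $k$ if and only if $Z(k)\neq\emptyset$.

\emph{Step 1: the variety.} Let $m=2r+1$ and let $u_1,\dots,u_m$ denote variables $x_a,x_a'$ $(a\le r)$ and $y$. Take further variables $v_1,\dots,v_\ell,w$, and put
\[
\mu=u_1\cdots u_m,\qquad \mu_b=\mu/(x_bx_b'),\qquad w'=w-\mu .
\]
Let $\mathcal{M}_\alpha$ be the set of monomials $\mu_b/u_j$ with $\alpha\in J_b$ and $u_j$ dividing $\mu_b$. They are squarefree of degree $m-3$. For a set $\Sigma$ of variables $u_j$, let $l_\alpha(\Sigma)$ be the largest degree in these variables of an element of $\mathcal{M}_\alpha\cup\{1\}$. Let $\delta$ be the degree function with weight $1$ on $u,v$ and weight $m$ on $w$. Let $\Theta$ consist of the following degree functions, where weights which are not mentioned are zero.
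\begin{itemize}
\item[(a)] For each $j$: weight $1$ on $u_j$ and $2$ on $w$. If $u_j$ is $x_a$ or $x_a'$, also weight $1$ on the $v_\alpha$ with $\alpha\in I_a$.
\item[(b)] For each $\alpha$: weight $1$ on $v_\alpha$ and on $w$.
\item[(c)] For each $\alpha$ and each $\Sigma$ with $1$, $m-3$ or $m$ elements: weight $1$ on $\Sigma$ and on the $v_\beta$ with $\beta\neq\alpha$, weight $m$ on $v_\alpha$, and $m+l_\alpha(\Sigma)$ on $w$.
\item[(d)] For each $u_j\neq y$: weight $1$ on $u_j$, weight $2$ on the other $u$'s and on $v$, and $2m-3$ on $w$.
\item[(e)] Weight $1$ on $x,x',v$ and weight $m-2$ on $w'$.
\end{itemize}
The function (e) is monomial in $u,v,w'$ and the others in $u,v,w$.

Add the variables $t$ and homogenize as in \S\ref{section:construction}. We get a bundle of weighted projective spaces over $\prod_\Theta\PP^N$, whose fibre coordinates $\sigma_\delta,\tilde u,\tilde v$ have weight one and $\tilde w,\tilde w'$ have weight $m$. Let $X$ be the hypersurface given by the homogenized relation
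\[
\sigma_{\mathrm{(e)}}\,\tilde w'=\tilde w\prod_{\theta\text{ in (d)}}\sigma_\theta^2\;-\;\tilde u_1\cdots\tilde u_m\prod_{\theta\text{ in (a),(b),(c)}}\sigma_\theta^{\theta(w)-\theta(\mu)} .
\]
Outside a subset of codimension two we can eliminate $\tilde w$ or $\tilde w'$. So $X$ is normal, and it compactifies the affine space $U$ with coordinates $t,u,v,w$, with degree functions $\Theta\cup\{\delta\}$. The split torus fixing $w/\mu$ acts with complexity one.

Adjunction gives $-K_X=(2m+\ell+1)D_\delta+\sum_\theta(N+a_\theta)D_\theta$, with $a_\theta$ independent of $N$. The class $D_\delta+\lambda\sum D_\theta$ is ample as soon as $\lambda$ exceeds all the weights. Hence $-K_X$ is ample for $N$ large. Locally, $X$ is the quotient, by a finite group acting freely in codimension one, of a hypersurface which is smooth or of the form $\{ab=G\}$, with $G\ne0$ independent of $a,b$. Such a hypersurface is a deformation of a surface singularity of type $A$, so it has rational, hence canonical, singularities \cite{Elk78}. Thus $X$ is a log terminal Fano variety.

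\emph{Step 2: a solution gives an additive structure.} Comparing weights, we see that the following fields are admissible:
\begin{gather*}
\partial_t,\quad\partial_{x_a},\quad\partial_{x_a'},\quad\partial_y+(\mu/y)\partial_w,\quad\partial_{v_\alpha},\quad\partial_w;\\
x_a\partial_{v_\alpha},\ x_a'\partial_{v_\alpha}\ \ (\alpha\in I_a),\qquad \mu_b\partial_w,\qquad \omega v_\alpha\partial_w\ \ (\omega\in\mathcal{M}_\alpha).
\end{gather*}
For (d), note that $\mu/y$ has degree $2m-3$, while $\mu_b$ and $\omega v_\alpha$ have degree at most $2m-4$. For (e), the field $\partial_y+(\mu/y)\partial_w$ kills $w'$, while $\mu/x_a$, $\mu/x_a'$, $\mu_b$ and $\omega v_\alpha$ have degree at most $m-2$. The first line shows that $U$ is an orbit of a unipotent group.

Given a solution, put $p_\alpha=\sum_aP_{a\alpha}x_ax_a'$ and $q_\alpha=\sum_bR_{b\alpha}\mu_b$. By \eqref{eq:pattern} we have $\sum_\alpha q_\alpha\,\mathrm{d}p_\alpha=\mathrm{d}\mu-(\mu/y)\,\mathrm{d}y$. Replace $v_\alpha$ by $v_\alpha-p_\alpha$ and $w$ by $w-\mu+\sum q_\alpha v_\alpha$. The new coordinate fields are $\partial_t$, $\partial_w$, the $\partial_{v_\alpha}-q_\alpha\partial_w$, and
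\[
\partial_{u_j}+\sum_\alpha(\partial_{u_j}p_\alpha)\partial_{v_\alpha}+\Bigl([u_j=y]\,\frac{\mu}{y}-\sum_\alpha(\partial_{u_j}q_\alpha)v_\alpha\Bigr)\partial_w .
\]
They are admissible, so $X$ is additive over $k$.

\emph{Step 3: an additive structure gives a solution.} Lemmas \ref{lemma:conjugate} and \ref{lemma:slice} give commuting locally nilpotent fields on $k[u,v,w]$ satisfying the degree bounds. Let $\xi$ be one of them. By $\delta$, (a), (b) and \eqref{eq:nilp}, the $\xi u_j$ are constants, $\xi v_\alpha$ is an affine function of the $x_a,x_a'$ with $\alpha\in I_a$, and
\[
\xi w=C^\xi(u)+\sum_\alpha B^\xi_\alpha(u)\,v_\alpha+(\text{terms of higher degree in }v).
\]
By (c), $B_\alpha^\xi$ has degree at most $m-3$, its monomials are squarefree, and those of degree $m-3$ belong to $\mathcal{M}_\alpha$. By (d), the part of degree $m-1$ of $C^\xi$ is a multiple of $\mu/y$. By (e), applied to $\xi w-\xi\mu$, this part is $(\xi y)\,\mu/y$.

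Let $\xi_a$, $\xi_a'$ and $\zeta$ be the fields with values $\partial_{x_a}$, $\partial_{x_a'}$ and $\partial_y$ at the origin. Since $\zeta$ kills $\xi_av_\alpha$ and $\xi_a'v_\alpha$, commutativity shows that $\zeta v_\alpha$ is constant. In the identity $\xi_a\zeta w=\zeta\xi_aw$, take the terms of degree $m-2$ in $u$ which do not involve $v$. We obtain
\[
\frac{\mu}{x_ay}+\sum_\alpha (B_\alpha^\zeta)_{m-3}\,(\xi_av_\alpha)_1=0,
\]
where subscripts denote homogeneous parts. The monomials of $\mathcal{M}_\alpha$ not divisible by $y$ are the $\mu_b/y$ with $\alpha\in J_b$. Let $-R_{b\alpha}$ be the coefficient of $\mu_b/y$ in $B_\alpha^\zeta$, and let $P_{a\alpha}$ be the coefficient of $x_a'$ in $\xi_av_\alpha$. The monomial $x_a'\mu_b/y$ can be written as $u_j\mu_c/y$ in only one way. Its coefficient in the last identity is therefore $[a=b]-\sum_\alpha P_{a\alpha}R_{b\alpha}$. So we have found a solution.

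\emph{Step 4: the smooth model.} Let $\tilde X\to X$ be the functorial resolution of \cite[Chapter 3]{Kol07}. It commutes with field extensions, and group actions lift to it. Actions of connected groups descend from $\tilde X$ to $X$ by Blanchard's lemma \cite[Theorem 7.2.1]{Bri17}. So $\tilde X$ and $X$ are additive over the same fields.
\end{proof}

\section{Further discussion, questions and open problems}\label{section:open}

\subsection{Small dimension}
Our examples have large dimension and large Picard number. They say nothing about the classification of additive Fano fourfolds with $B_2\geq2$, discussed in \cite[\S 9]{HM}.

\begin{prob}
Find the smallest dimension of a Fano manifold, over some field, which is an equivariant compactification of a homogeneous space of a unipotent group and becomes additive only after a field extension.
\end{prob}

\subsection{Fano manifolds of complexity one}
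In Theorem \ref{theo:complexity}\,(2) we obtain varieties which are smooth or Fano, but we do not obtain both properties at once. In the Main Theorem we have both, with no bound on the complexity.

\begin{ques}
Does Theorem \ref{theo:complexity}\,(2) hold for smooth Fano varieties?
\end{ques}

\appendix
\section{Patterns and polynomial equations}\label{appendix}

The following lemma is a variant of von Staudt's constructions, as used in \cite{Mne88,Stu87}. The use of low rank matrices with prescribed zeros and non-zero diagonal appears in work of Peeters \cite{Pee96}.

\begin{lemma}\label{lemma:staudt}
For every scheme $Z$ of finite type over $\Q$ there is a pattern which has a solution over a field $k$ if and only if $Z(k)\ne\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is defined by equations of the forms $\tau_i=1$, $\tau_i\tau_j=\tau_l$ and $\tau_i+\tau_j=\tau_l$. We first express them by incidences between unknown points and lines of $\PP^2_k$. For each point or line we are allowed to prescribe that some of its three coordinates vanish, and we prescribe one coordinate which does not vanish.

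In affine coordinates $(x,y)$, the following kinds of unknowns are then available: affine points, points $(0,y)$, non-vertical points at infinity, non-vertical lines, non-vertical lines through the origin, horizontal lines, vertical lines, and lines $\lambda x=1$ or $\lambda y=1$.

Take an affine point lying on a line $\lambda x=1$ and on a line $\lambda'y=1$. Diagonal matrices preserve all our conditions, so we may assume that this point is $(1,1)$. Join it to the origin by a line $L$, and represent $\tau_i$ by an affine point $(\tau_i,\tau_i)$ of $L$. Horizontal and vertical lines produce the points $(\tau_i,\tau_j)$, $(1,\tau_i)$ and $(0,\tau_i)$. Now:
\begin{itemize}
\item $\tau_i=1$ says that $(1,1)$ and $(\tau_i,\tau_i)$ lie on a vertical line;
\item $\tau_i\tau_j=\tau_l$ says that $(1,\tau_i)$ and $(\tau_j,\tau_l)$ lie on a non-vertical line through the origin;
\item $\tau_i+\tau_j=\tau_l$ says that $(0,\tau_i)$, $(\tau_j,\tau_l)$ and the point at infinity of $L$ lie on a non-vertical line.
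\end{itemize}

To get a pattern, start with $\ell=3$ and take one index $a$ for each point and each line. For a point, $I_a$ is its allowed support and $J_a$ consists of its prescribed non-zero coordinate. For a line we exchange the roles of $I_a$ and $J_a$. The points are the vectors $P_a$ and the lines are the vectors $R_b$. The equations \eqref{eq:pattern} with $a=b$ express the non-vanishing conditions, and the incidences are some of the equations with $a\ne b$. For every other ordered pair $a\neq b$, add a new coordinate which belongs to $I_a$, to $J_b$ and to no other set. It occurs only in the equation indexed by $(a,b)$, which can therefore always be satisfied.
\end{proof}

\begin{thebibliography}{AHHL14}

\bibitem[Arz11]{Arz11} I. Arzhantsev, \emph{Flag varieties as equivariant compactifications of $\mathbb{G}_a^n$}, Proc. Amer. Math. Soc. \textbf{139} (2011), 783--786.

\bibitem[AHHL14]{AHHL14} I. Arzhantsev, J. Hausen, E. Herppich and A. Liebend\"orfer, \emph{The automorphism group of a variety with torus action of complexity one}, Mosc. Math. J. \textbf{14} (2014), 429--471.

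\bibitem[AR17]{AR17} I. Arzhantsev and E. Romaskevich, \emph{Additive actions on toric varieties}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1865--1879.

\bibitem[AZ22]{AZ22} I. Arzhantsev and Yu. Zaitseva, \emph{Equivariant completions of affine spaces}, Russian Math. Surveys \textbf{77} (2022); arXiv:2008.09828.

\bibitem[BT65]{BT65} A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem[Bri17]{Bri17} M. Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. \textbf{94}, Amer. Math. Soc., 2017, 53--126.

\bibitem[CLT02]{CLT02} A. Chambert-Loir and Yu. Tschinkel, \emph{On the distribution of points of bounded height on equivariant compactifications of vector groups}, Invent. Math. \textbf{148} (2002), 421--452.

\bibitem[Deb01]{Deb01} O. Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

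\bibitem[DKM]{DKM} A. Dubouloz, T. Kishimoto and P. Montero, \emph{Del Pezzo quintics as equivariant compactifications of vector groups}, preprint, 2022.

\bibitem[Elk78]{Elk78} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

\bibitem[FM19]{FM19} B. Fu and P. Montero, \emph{Equivariant compactifications of vector groups with high index}, C. R. Math. \textbf{357} (2019); arXiv:1806.02010.

\bibitem[HT99]{HT99} B. Hassett and Yu. Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbf{G}_a^n$}, Internat. Math. Res. Notices (1999), no. 22, 1211--1230.

\bibitem[Hir54]{Hir54} F. Hirzebruch, \emph{Some problems on differentiable and complex manifolds}, Ann. of Math. \textbf{60} (1954), 213--236.

\bibitem[HM18]{HM} Z. Huang and P. Montero, \emph{Fano threefolds as equivariant compactifications of the vector group}, arXiv:1802.08090.

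\bibitem[Jel20]{Jel20} J. Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020), 581--610.

\bibitem[Kol07]{Kol07} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Studies \textbf{166}, Princeton Univ. Press, 2007.

\bibitem[Lie10]{Lie10} A. Liendo, \emph{Affine $\mathbb{T}$-varieties of complexity one and locally nilpotent derivations}, Transform. Groups \textbf{15} (2010), 389--425.

\bibitem[Mn\"e88]{Mne88} N. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem[Pee96]{Pee96} R. Peeters, \emph{Orthogonal representations over finite fields and the chromatic number of graphs}, Combinatorica \textbf{16} (1996), 417--431.

\bibitem[Stu87]{Stu87} B. Sturmfels, \emph{On the decidability of Diophantine problems in combinatorial geometry}, Bull. Amer. Math. Soc. \textbf{17} (1987), 121--124.

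\bibitem[Vak06]{Vak06} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

\end{document}
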